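\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thepart}{\arabic{part}}
\numberwithin{section}{part}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newenvironment{prf}{\trivlist\item[\hskip\labelsep{\bfseries Proof:}]}{\hfill$\blacksquare$\endtrivlist}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Bun}{\mathbf{Bun}}
\newcommand{\Trans}{\mathbf{Trans}}

\begin{document}
\title{A short proof of the classification of $2$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I give a short proof of Bartels's theorem that the $2$-bundles with a given base, structure $2$-group and fibre form a $2$-category equivalent to that of $2$-transitions. The $2$-group and its action may be weak, and the base and fibre may have noninvertible arrows. The total space is written down directly, and a single descent argument produces all morphisms and $2$-morphisms.

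The original statement needs two provisos. Both are automatic for Lie groupoids, and examples show that neither can be omitted. The comparison with gerbes follows as an application.
\end{abstract}

\tableofcontents

\part*{Introduction}

A fibre bundle can be recovered from its transition functions. Bartels \cite[Theorem~2]{Bar} categorified this fact. His base and fibre are smooth categories, his structure group is a coherent Lie $2$-group, and his conclusion is that forgetting the total space is an equivalence of $2$-categories. He obtains the total space as a $2$-quotient of an equivalence $2$-relation. The existence of such quotients is an axiom, discussed only briefly for smooth categories. Morphisms are then obtained by descending twice, with the help of string diagrams.

Later treatments work in other settings. For principal $2$-bundles under a strict $2$-group over a manifold, Wockel \cite{Woc} classifies the equivalence classes, and Nikolaus and Waldorf \cite{NW} compare bicategories by way of bundle gerbes; see \cite{AKR} for a simplicial account of that comparison. Principal bundles under weak $2$-groups are studied in \cite{SP,BCMNP}, and torsors under stacks of $2$-groups go back to Breen \cite{Bre90}. Nikolaus, Schreiber and Stevenson \cite{NSS} classify principal and associated bundles in any $\infty$-topos. Their argument is short, but it starts from the descent properties of $\infty$-toposes, and its objects are stacks of higher groupoids rather than smooth categories.

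The proof here uses only the elementary properties of stacks and Mac Lane's coherence theorem. It rests on two observations. First, an arrow of the total space is simply an arrow of the fibre given in every chart at once, so no quotient is needed. Second, each structural isomorphism in the theory deletes one index from a product, and the associative laws say that deletions commute. This one remark replaces the string diagrams.

The ingredients are old. The total space is a variant of the Grothendieck construction, and Proposition~\ref{descent} is a standard kind of descent statement. The view of cocycles as enriched categories, with modules between them, is that of Street \cite{Str}; Bartels also notes the analogy with bimodules. Anafunctors are due to Makkai \cite{Mak} and, internally, to Bartels; for their relation to stacks and localisation, see \cite{Pro,Rob}. What I contribute is the arrangement of the proof and the two counterexamples mentioned next.

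With the concrete definitions of \cite[2.2]{Bar} taken literally, associated $2$-bundles need not exist. I therefore make two provisos.
\begin{itemize}
\item A $2$-cover must locally lift composable triples of arrows. This is automatic when the base is a groupoid, and in particular when it is a manifold. It is the condition familiar from effective descent for ordinary categories \cite{JST}.
\item To conclude that the total space is a smooth category, I ask that the source map of the fibre be a submersion, as in the usual definition of Lie groupoid. For any other fibre the theorem still holds, with stacks as total spaces.
\end{itemize}
Part~\ref{one} shows the idea for ordinary bundles, and part~\ref{two} contains the proof. Part~\ref{three} shows that neither proviso can be dropped, and derives the comparison with gerbes \cite[Theorem~3]{Bar}.

\part{Uncategorified bundles}\label{one}

Let a group $G$ act on the right of $F$, and let $g_{xy}$ be transition functions on a cover $U\to B$. Here $x$ and $y$ are lifts to $U$ of the same point of $B$. An associated bundle has a chart $(w,x)\mapsto[w,x]$ with $[wg_{xy},y]=[w,x]$. So a point $e$ has a coordinate $e_x\in F$ for each lift $x$ of its image, and $e_xg_{xy}=e_y$. One can \emph{define} the points to be such families. Any one member determines the family, and this is local triviality.

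A morphism from $g$ to $g'$ is a function $b_{xx'}$ with $g_{xy}b_{yx'}=b_{xx'}$ and $b_{xx'}g'_{x'y'}=b_{xy'}$. The associated bundle map has to be
\[ f(e)=[e_xb_{xx'},x']'. \]
To see that this is well defined, consider $[e_x\,g_{xy}\,b_{yx'}\,g'_{x'y'},y']'$. Deleting $y$ and $y'$ gives $[e_xb_{xx'},x']'$, while deleting $x$ and $x'$ gives $[e_yb_{yy'},y']'$.

In part~\ref{two}, I apply the first argument to arrows, and I repeat the second with isomorphisms in place of equations.

\part{Categorified bundles}\label{two}

\section{Preliminaries}

\subsection{$2$-Spaces and their elements}

Manifolds have no boundary, and their components may differ in dimension. A \textbf{cover} is a surjective local diffeomorphism. A \textbf{$2$-space} $\XX$ is a category internal to manifolds; I write $\XX_n$ for its manifold of strings of $n$ composable arrows, $0\le n\le3$. A \textbf{$2$-map} $\XX\to\YY$ is a cover $V\to\XX_0$ with a smooth functor $\XX[V]\to\YY$, where $\XX[V]$ has objects $V$ and the arrows pulled back from $\XX$. Natural transformations are taken on the common refinement of the two covers. Throughout, `$2$-category' means bicategory.

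A \textbf{stack} is a stack of categories, not necessarily groupoids, on the site of manifolds. I use the following standard facts \cite[chapter~II]{Gir}. A prestack whose arrows form sheaves has a stackification. The map into it is fully faithful, locally essentially surjective, and universal among maps to stacks. A map of stacks that is fully faithful and locally essentially surjective is an equivalence.

A $2$-space $\XX$ gives the prestack whose objects and arrows over $T$ are the smooth maps $T\to\XX_0$ and $T\to\XX_1$. Hence it gives a stack. Since $\XX[V]\to\XX$ induces an equivalence of stacks, a $2$-map gives a map of stacks. Conversely, a map of stacks sends the tautological object over $\XX_0$ to an object which, on some cover $V$, is isomorphic to a map $V\to\YY_0$. Its value on the tautological arrow then defines a smooth functor $\XX[V]\to\YY$. Natural transformations correspond in the same way, by their tautological components.

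So I regard the $2$-spaces as a full sub-$2$-category of the stacks. Products and $2$-pullbacks are formed in stacks. They agree with those of $2$-spaces whenever the latter exist, because $\XX(T)$ is the category of $2$-maps from $T$ to $\XX$.

An \textbf{element} or \textbf{arrow} of $\XX$ is an object or arrow of some $\XX(T)$, and \textbf{locally} means on the members of an open cover of $T$. All constructions below commute with restriction along maps $T'\to T$, which I suppress. A map \textbf{over} a stack $\BB$ comes with an isomorphism between the two projections to $\BB$, and transformations over $\BB$ respect these isomorphisms.

\subsection{$2$-Covers}

Let $j\colon\UU\to\BB$ be a map. A \textbf{lift} of an element $s$ of $\BB$ is an element $x$ of $\UU$ with an isomorphism from $jx$ to (a restriction of) $s$. A lift of an arrow $k\colon s\to s'$ is an arrow between lifts that $j$ takes to $k$.

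I call $j$ a \textbf{$2$-cover} if every string of three composable arrows lifts locally. Padding with identities shows that shorter strings then lift too. If $\BB$ is a groupoid, it is enough that elements lift locally, because a string of isomorphisms then lifts to a string of identities. In that case every $2$-cover in the sense of \cite[2.2.5]{Bar} qualifies.

Write $\UU\cap\UU'$ for $\UU\times_\BB\UU'$, and $\UU^{[2]}$ for $\UU\cap\UU$. An element or arrow of $\UU^{[2]}$ amounts to an element or arrow of $\BB$ with two lifts. Pullbacks and intersections of $2$-covers are clearly $2$-covers.

Given a $2$-cover $q\colon\VV\to\XX$, a \textbf{descent datum} with values in a stack $\YY$ is a map $h\colon\VV\to\YY$ with a natural isomorphism $\tau_{xy}\colon h(x)\to h(y)$ on $\VV^{[2]}$ such that $\tau_{yz}\circ\tau_{xy}=\tau_{xz}$. Being invertible and idempotent, $\tau_{xx}$ is the identity. Morphisms of descent data are natural transformations that commute with $\tau$.

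\begin{prop}\label{descent}
The functor $f\mapsto fq$, from maps $\XX\to\YY$ to descent data, is an equivalence. The same holds over a stack $\BB$.
\end{prop}
\begin{prf}
Let $(h,\tau)$ be a descent datum and $s$ an element of $\XX$. The elements $h(x)$, for local lifts $x$ of $s$, glue along $\tau$. This gives an element $f(s)$, unique up to unique isomorphism, with isomorphisms $h(x)\cong f(s)$ compatible with $\tau$. Each lift $u$ of an arrow $k\colon s\to s'$ gives a local arrow $h(u)\colon f(s)\to f(s')$. Any two of these agree by naturality of $\tau$, so they glue to an arrow $f(k)$. Identities and composites are preserved, since elements and composable pairs lift. Thus $h\cong fq$ as descent data.

A morphism of descent data $fq\to f'q$ gives an arrow $f(s)\to f'(s)$ for each lift of $s$, independently of the lift. These glue uniquely, and the result is natural because arrows lift.

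Over $\BB$, the isomorphism between the projections is a morphism of descent data with values in $\BB$, so it descends too. Compatibility with it can be checked on lifts.
\end{prf}

\section{$\GG$-$2$-bundles}

Fix a base stack $\BB$, a coherent $2$-group $\GG$ in stacks, and a stack $\FF$ with a coherent right action of $\GG$. So each $\GG(T)$ is a monoidal category acting on $\FF(T)$. I write products and actions by juxtaposition, also on arrows, and I omit associators and unitors by Mac Lane's coherence theorem \cite[VII.2]{CWM}.

\subsection{Definitions}

These definitions are those of \cite[2.5]{Bar}, with all maps and transformations into total spaces understood to be over $\BB$. Indices in one formula are lifts of one element of $\BB$. The \textbf{associative law} for a product of three factors says that the two orders of merging them give the same isomorphism.

A \textbf{$2$-transition} is a $2$-cover $j\colon\UU\to\BB$ with a map $g\colon\UU^{[2]}\to\GG$ and natural isomorphisms
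\[ \gamma\colon g_{xy}g_{yz}\to g_{xz},\qquad \eta\colon 1\to g_{xx}. \]
They satisfy the associative law for $ggg$ and the unit laws $\gamma\circ(\eta g)=\mathrm{id}=\gamma\circ(g\eta)$. A \textbf{morphism} from $g$ to $g'$ is a map $b\colon\UU\cap\UU'\to\GG$ with natural isomorphisms
\[ \sigma\colon g_{xy}b_{yx'}\to b_{xx'},\qquad \delta\colon b_{xx'}g'_{x'y'}\to b_{xy'}. \]
They satisfy the associative laws for $ggb$, $gbg'$ and $bg'g'$, and the unit laws $\sigma\circ(\eta b)=\mathrm{id}=\delta\circ(b\eta')$. A \textbf{$2$-morphism} is a natural transformation $\xi\colon b\to\tilde b$ that commutes with $\sigma$ and $\delta$.

A \textbf{$\GG$-$2$-bundle} with fibre $\FF$, associated with $g$, is a stack $\EE$ over $\BB$ with two further data. The first is a \textbf{chart} $\FF\times\UU\to\EE$, written $[w,x]$, such that
\begin{equation}\label{triv}
\FF\times\UU\longrightarrow\EE\times_\BB\UU,\qquad (w,x)\longmapsto([w,x],x)
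\end{equation}
is an equivalence. The second is a natural isomorphism
\[ \theta\colon[wg_{xy},y]\to[w,x] \]
with $\theta\circ[w\gamma,z]=\theta\circ\theta$ on $[wg_{xy}g_{yz},z]$ and $\theta\circ[w\eta,x]=\mathrm{id}$. If the closing bracket is counted as a factor, the first of these is another associative law.

A \textbf{morphism} of $\GG$-$2$-bundles is a morphism $b$ of their $2$-transitions, a map $f\colon\EE\to\EE'$, and a natural isomorphism $\zeta\colon[wb_{xx'},x']'\to f[w,x]$, such that
\begin{align}
\zeta\circ[w\sigma,x']'&=f(\theta)\circ\zeta &&\text{on }[wg_{xy}b_{yx'},x']',\label{left}\\
\zeta\circ[w\delta,y']'&=\zeta\circ\theta' &&\text{on }[wb_{xx'}g'_{x'y'},y']'.\label{right}
\end{align}
A \textbf{$2$-morphism} from $(b,f,\zeta)$ to $(\tilde b,\tilde f,\tilde\zeta)$ is a $2$-morphism $\xi\colon b\to\tilde b$ with a natural transformation $\kappa\colon f\to\tilde f$ such that
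\begin{equation}\label{kappa}
\kappa\circ\zeta=\tilde\zeta\circ[w\xi,x']'.
\end{equation}

\subsection{Deleting indices}\label{deleting}

Let $\EE$ be a $\GG$-$2$-bundle. Inverting (\ref{triv}) assigns to each element $e$, and each lift $x$ of its image, a \textbf{coordinate} $e_x$ in $\FF$ and a natural isomorphism $\iota_x\colon[e_x,x]\to e$. Since (\ref{triv}) is fully faithful, there is a unique natural isomorphism
\begin{equation}\label{phi}
\phi\colon e_xg_{xy}\to e_y\qquad\text{with}\qquad \iota_y\circ[\phi,y]=\iota_x\circ\theta.
\end{equation}
It satisfies the associative law for $e_xg_{xy}g_{yz}$: after applying $[-,z]$ and composing with $\iota_z$, both sides become $\iota_x\circ\theta\circ\theta$.

Now each of $\phi,\gamma,\sigma,\delta,\theta$ merges two adjacent factors and deletes the index that they share. Consider either of the products
\[ W=b_{xx'}\,b'_{x'x''}\qquad\text{or}\qquad W=[e_x\,b_{xx'},x']'. \]
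The first has one shared index, $x'$, and the second has two, $x$ and $x'$. Replace each shared index by a nonempty list of lifts, inserting a factor $g$ or $g'$ between successive entries. For example, in the second case,
\[ W(x,y;x',y')=[e_x\,g_{xy}\,b_{yx'}\,g'_{x'y'},y']'. \]
Any entry can be deleted, so long as its list stays nonempty.

\begin{prop}\label{delete}
Deleting a set of entries gives an isomorphism that does not depend on their order. The comparisons
\[ \tau\colon\ W(x;x')\longleftarrow W(x,y;x',y')\longrightarrow W(y;y') \]
form a descent datum, and likewise when there is one shared index. A natural transformation from $W$ to a map independent of the shared indices respects $\tau$ if and only if it respects both
\begin{gather*}
W(x;x')\longleftarrow W(x,y;x')\longrightarrow W(y;x'),\\
W(x;x')\longleftarrow W(x;x',y')\longrightarrow W(x;y').
\end{gather*}
\end{prop}
\begin{prf}
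Two deletions commute, by an associative law if the entries are adjacent, and by functoriality or naturality if not. This proves the first claim.

Let $d_x,d_y,d_z$ be the deletions from $W(x,y,z;x',y',z')$ to $W(x;x')$, $W(y;y')$ and $W(z;z')$. The three comparisons in the cocycle condition are $d_y\circ d_x^{-1}$, $d_z\circ d_y^{-1}$ and $d_z\circ d_x^{-1}$, so the condition holds.

By the same argument, each comparison that changes only one index is a cocycle, and so is the identity when that index is repeated. By the first claim, $\tau$ is the composite of these two comparisons. Hence $\tau$ also specialises to each of them, and the last claim follows.
\end{prf}

\subsection{The two $2$-categories}

Composition is defined as in \cite{Bar}; I recall it for completeness. By Propositions \ref{descent} and~\ref{delete}, $b_{xx'}b'_{x'x''}$ descends along $\UU\cap\UU'\cap\UU''\to\UU\cap\UU''$ to a map $b;b'$. The isomorphisms $\sigma b'$ and $b\delta'$ commute with the deletions, so they descend and make $b;b'$ a morphism. Products of $2$-morphisms descend likewise. The identity on $g$ is $g$, with $\sigma=\delta=\gamma$. The unitors descend from $\sigma$ and $\delta$, and the associators descend from those of $\GG$. Every required equation holds before descent, and hence after it. This defines the $2$-category $\Trans(\GG,\BB)$.

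For $\GG$-$2$-bundles, the composite consists of $b;b'$, $f'f$, and the isomorphism that descends from
\[ [wb_{xx'}b'_{x'x''},x'']''\longrightarrow f'[wb_{xx'},x']'\longrightarrow f'f[w,x]. \]
This respects the deletions, by (\ref{right}) for $\zeta$ and (\ref{left}) for $\zeta'$. The identity is $(g,\mathrm{id},\theta)$. Associators and unitors are taken componentwise, and their law (\ref{kappa}) is again checked before descent. This defines $\Bun(\GG,\BB,\FF)$. By construction, forgetting the total space is a $2$-functor to $\Trans(\GG,\BB)$.

\section{Associated $2$-bundles}

\begin{prop}\label{exist}
Every $2$-transition $g$ has an associated $\GG$-$2$-bundle with fibre $\FF$.
\end{prop}
\begin{prf}
I define a prestack $\EE^\circ$. Its elements are the pairs $e=(w,x)$ in $\FF\times\UU$, and $e$ lies over $jx$. For lifts $y,z$ of $jx$, put $e_y=wg_{xy}$ and $\phi=w\gamma\colon e_yg_{yz}\to e_z$.

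Take elements $e,e'$ and an arrow $k$ between their images in $\BB$. Two lifts $u\colon y\to y'$ and $v\colon z\to z'$ of $k$ form an arrow of $\UU^{[2]}$, so they give $g_{uv}\colon g_{yz}\to g_{y'z'}$. \textbf{Transport} an arrow $a\colon e_y\to e'_{y'}$ of $\FF$ to
\[ t_{uv}(a)=\phi'\circ(a\,g_{uv})\circ\phi^{-1}\colon\ e_z\to e'_{z'}. \]
The right unit law and naturality of $\eta$ give $t_{uu}=\mathrm{id}$. The associative law and naturality of $\gamma$ give $t_{vr}t_{uv}=t_{ur}$.

An arrow $e\to e'$ over $k$ is defined to be a family of components $a_u\colon e_y\to e'_{y'}$, one for each lift $u\colon y\to y'$ of $k$, compatible with restriction and satisfying $t_{uv}(a_u)=a_v$. Transports are coherent bijections, and arrows of $\FF$ glue. Therefore:
\begin{itemize}
\item[$(*)$] Compatible components, given on any collection of lifts that is locally nonempty, extend to a unique arrow over $k$.
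\end{itemize}
Since $g$ and the action are functors, transport preserves identities and composites. Composable pairs lift locally, so by $(*)$ the rule $(a'\circ a)_{u'\circ u}=a'_{u'}\circ a_u$ defines composition. The identity arrow has identity components at the lifts $\mathrm{id}_y$. The unit laws can be checked on a lift of one arrow, and associativity on a lift of a composable triple. The arrows of $\EE^\circ$ form sheaves; let $\EE$ be its stackification.

Put $[w,x]=(w,x)$. For an arrow $(a,r)$ of $\FF\times\UU$, let $[a,r]$ be the arrow over $jr$ with components $a\,g_{ru}$. These are compatible by naturality of $\gamma$, and they are functorial in $(a,r)$. Let $\theta\colon[wg_{xy},y]\to[w,x]$ have the component
\[ w\gamma\colon wg_{xy}g_{yz}\to wg_{xz} \]
at the lift $\mathrm{id}_z$. These components are invertible, and they are compatible by associativity of $\gamma$. Read on components, the naturality of $\theta$ and its two laws are the naturality, associative law and left unit law of $\gamma$.

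It remains to check (\ref{triv}). By $(*)$, an arrow $[w,x]\to[w',x']$ over $jr$ is the same as its component $wg_{xx}\to w'g_{x'x'}$ at $r$. By $\eta$, that component is $a\,g_{rr}$ for a unique $a\colon w\to w'$. So (\ref{triv}) is fully faithful. Every element of $\EE\times_\BB\UU$ is locally of the form $([w,x],y)$, and $\theta$ identifies this with the image of $(wg_{xy},y)$. So (\ref{triv}) is an equivalence.
\end{prf}

\begin{prop}\label{smooth}
Suppose that $\BB$ and $\FF$ are $2$-spaces and that the source map $\FF_1\to\FF_0$ is a submersion. Then the stack $\EE$ just constructed is a $2$-space.
\end{prop}
\begin{prf}
Choose a cover $V\to\BB_0$ on which the tautological element lifts to $\UU$. Each point $(w,x)$ of $Z_0=\FF_0\times V$ then gives an element $[w,x]$. By $\theta$, every element of $\EE$ is locally isomorphic to one of these. Let $Z_n$ be the sheaf of $(n+1)$-tuples of points $(w_i,x_i)$ of $Z_0$ with arrows
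\[ [w_0,x_0]\to\cdots\to[w_n,x_n]. \]
If $Z_n$ is a manifold for $n\le3$, then $Z$ is a $2$-space whose stack is $\EE$.

A sheaf mapping to a manifold is itself a manifold if it is one locally over that manifold. Here $Z_n$ maps to the manifold $\BB[V]_n$, so I may assume that the $i$th arrow in the base has a lift $y_i\to y_i'$. By $(*)$, the $i$th arrow of the string is then an arrow $w_{i-1}g_{x_{i-1}y_i}\to w_ig_{x_iy_i'}$. Multiplication by $g_{y_i'x_i}$ is an equivalence, by $\gamma$ and $\eta$, so this is the same as an arrow
\[ w_{i-1}\,g_{x_{i-1}y_i}\,g_{y_i'x_i}\longrightarrow w_i. \]
Thus $Z_n$ is locally obtained from $\FF_0\times\BB[V]_n$ in $n$ steps of one kind: given a manifold $M$ and $m\in\FF(M)$, adjoin a point $w$ of $\FF_0$ and an arrow $m\to w$. Locally $m$ is isomorphic to a map $M\to\FF_0$. The result of the step is then $M\times_{\FF_0}\FF_1$, which is a manifold because the source map is a submersion.
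\end{prf}

\begin{prop}\label{hom}
For any $\GG$-$2$-bundles $\EE$ and $\EE'$ with fibre $\FF$, the forgetful functor from morphisms $\EE\to\EE'$ to morphisms $g\to g'$ is surjective and fully faithful.
\end{prop}
\begin{prf}
Let $q$ be the $2$-cover $\EE\times_\BB(\UU\cap\UU')\to\EE$. For a morphism $b\colon g\to g'$, Proposition~\ref{delete} makes $W_b=[e_xb_{xx'},x']'$ a descent datum for $q$, with values in $\EE'$ and over $\BB$.

By (\ref{triv}), the domain of $q$ is equivalent to $\FF\times(\UU\cap\UU')$. So, for any $f\colon\EE\to\EE'$, to give a natural isomorphism $\zeta$ is to give a natural isomorphism $W_b\to fq$, namely $f(\iota_x)\circ\zeta$. By (\ref{phi}), law (\ref{left}) says that this respects the comparison that changes $x$. Law (\ref{right}) says that it respects the comparison that changes $x'$. Hence, by Proposition~\ref{delete}, \emph{a morphism over $b$ is exactly a map $f$ with an isomorphism of descent data $W_b\cong fq$.} By Proposition~\ref{descent}, one exists.

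Now take morphisms $(b,f,\zeta)$ and $(\tilde b,\tilde f,\tilde\zeta)$. A $2$-morphism $\xi\colon b\to\tilde b$ commutes with the deletions, so it gives a morphism of descent data
\[ fq\cong W_b\longrightarrow W_{\tilde b}\cong\tilde fq. \]
Law (\ref{kappa}) says that this is $\kappa q$. By Proposition~\ref{descent}, there is exactly one such $\kappa$.
\end{prf}

A $2$-functor that is surjective on objects and an equivalence on hom-categories is an equivalence. The last three propositions therefore give the main result.

\begin{thm}\label{main}
For any base $\BB$, coherent $2$-group $\GG$ and fibre $\FF$, forgetting the total space is an equivalence of $2$-categories
\[ \Bun(\GG,\BB,\FF)\longrightarrow\Trans(\GG,\BB). \]
In particular, the left side is independent of $\FF$ up to equivalence. If $\BB$ and $\FF$ are $2$-spaces and the source map of $\FF$ is a submersion, the same holds with the total spaces required to be $2$-spaces.
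\end{thm}

The $2$-cover was never changed, so the theorem also holds when both sides are restricted to any smaller class of $2$-covers. Inverses in $\GG$ were never used, so it holds for $2$-monoids as well.

\part{Examples}\label{three}

\section{Why triples must lift}

Let $\BB$ be the ordered set $0<1<2<3$, and let $\UU$ be the disjoint union of the four full subcategories $\UU_i$ that omit $i$. Then $\UU\to\BB$ is onto on objects and arrows, so it is a $2$-cover in the sense of \cite[2.2.5]{Bar}. It is even onto on composable pairs.

Let $\GG=\FF$ have one object, with automorphism group $\mathbb Z/2$. Take $g$ and $\eta$ to be trivial. Put $\gamma_{ijk}=1$ if $\{i,j,k\}=\{0,1,2\}$, and $\gamma_{ijk}=0$ otherwise. A fourfold overlap is nonempty only when an index is repeated, and then the associative law holds because its terms vanish or cancel in pairs.

Suppose that there were an associated $2$-bundle. Each arrow $i\to i+1$ lies in some $\UU_k$, so it lifts to an arrow between any chosen objects of the two fibres. These three arrows generate $\BB$ freely, so the $2$-bundle has a section. The coordinates of the section are functors $\UU_i\to\GG$, and they may be taken to be trivial because $\UU_i$ has an initial object. The isomorphisms (\ref{phi}) are then constants $c_{ij}$ with $\gamma_{ijk}=c_{ij}+c_{jk}+c_{ik}$. Summing over the four triples $i<j<k$ gives $1=0$.

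\section{Why the fibre needs a hypothesis}

In the plane, let $A$ be the $x$-axis and $M$ the half-plane $x>0$. Let $\FF$ have objects $A\sqcup M$, with a unique arrow between any two objects that are the same point of the plane. Each $\FF_n$ is a disjoint union of copies of $A$, $M$ and $A\cap M$, so $\FF$ is a $2$-space. Its elements are the smooth maps to the plane that land locally in $A$ or in $M$.

Let $h_n$ be a smooth function that is nonzero exactly on $(\frac1{n+1},\frac1n)$, and let $G$ be the discrete additive group generated by the $h_n$. It acts on $\FF$ by $(x,y)\mapsto(x,y+h(x))$. Let $\BB$ be $G$ as a groupoid with one object, covered by the pair groupoid $\UU$ on the set $G$. Take the tautological $2$-transition $\UU^{[2]}\simeq G$. By Theorem~\ref{main}, every associated $2$-bundle is equivalent to the quotient stack $\EE=[\FF/G]$.

Suppose that $\EE$ were a $2$-space $Z$. Near $0$, the map $A\to\EE$ lifts to a map $a$ into $Z_0$. Near $a(0)$, the map $Z_0\to\EE$ lifts to $\FF$. Since $G$ is discrete, this second lift can be chosen so that its composite with $a$ is the inclusion of $A$ near $0$. It takes $a(0)$ to the origin, which is not in $M$, so near $a(0)$ it lands in $A$.

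Thus a neighbourhood $I$ of $0$ in $A$ is a retract, over $\EE$, of an open subset of $Z_0$. So $I\times_\EE I$ is a retract of an open subset of $Z_1$. A smooth retract of a manifold is a manifold \cite[section~1]{KMS}. But
\[ I\times_\EE I=\coprod_{h\in G}\{x\in I : h(x)=0\}, \]
and for large $n$ the summand for $h_n$ has boundary points. This is a contradiction.

\section{Gerbes}

Let the base be a manifold $B$. Then ordinary covers suffice. Indeed, given a $2$-transition on $\UU$, choose a cover $V\to B$ that lifts to $\UU$, and restrict $g$ to it. The restrictions of $g$ to $\UU\cap V$ and $V\cap\UU$ are morphisms, and $\gamma$ makes them inverse to each other.

Let a $2$-group $\KK$, possibly trivial, act on the left of $\FF$, commuting coherently with $\GG$. A \textbf{form} of $\FF$ is a stack over $B$, with a left $\KK$-action over $B$, that becomes $\KK$-equivalent to $\FF\times U$ over some cover $U$. Forms make up a $2$-category, with the equivariant equivalences and the invertible equivariant transformations over $B$.

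\begin{prop}\label{forms}
Suppose that, for each manifold $T$, the action identifies $\GG(T)$ with the groupoid of $\KK$-equivariant self-equivalences of $\FF\times T$ over $T$. Then $\Trans(\GG,B)$ is equivalent to the $2$-category of forms of $\FF$.
\end{prop}
\begin{prf}
Let $\Bun^\KK$ consist of the $\GG$-$2$-bundles on ordinary covers in which $\KK$ acts on $\EE$ over $B$, with the chart, $\theta$, $f$, $\zeta$ and $\kappa$ all equivariant. Theorem~\ref{main} holds for $\Bun^\KK$ with the same proof. In Proposition~\ref{exist}, $\KK$ acts on $w$ and on the components of arrows. In Proposition~\ref{hom}, $W_b$ and the deletions are equivariant. So the isomorphism that makes $f$ equivariant descends along $\KK\times q$, and all equations can be checked on that $2$-cover.

There is also a forgetful $2$-functor from $\Bun^\KK$ to forms. Here $f$ is an equivalence because locally it is multiplication by $b$, and $\kappa$ is invertible because $\xi$ is.

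Conversely, choose charts for two forms. By hypothesis, each equivalence $f$ between them admits some $b$ with an isomorphism $\zeta\colon[wb_{xx'},x']'\to f[w,x]$. Moreover, each equivariant isomorphism between maps of the shape $w\mapsto[wb,x']'$ comes from a unique arrow of $\GG$. Taking $f$ to be the identity gives $g$ and $\theta$. There are then unique $\gamma$ and $\eta$ for which the laws of $\theta$ hold, unique $\sigma$ and $\delta$ for which (\ref{left}) and (\ref{right}) hold, and for each $\kappa$ a unique $\xi$ for which (\ref{kappa}) holds. The two sides of each remaining law induce the same isomorphism of such maps, namely a composite of instances of $\theta$, $\theta'$, $\zeta$ and $\kappa$, so they are equal. Thus this $2$-functor is surjective on objects and morphisms, and bijective on $2$-morphisms.
\end{prf}

First take $\KK=\FF=\GG$. An equivariant self-map of $\GG$ is right multiplication by its value at $1$, so the hypothesis holds. The forms are the \textbf{$\GG$-torsors}. When $\GG$ comes from a crossed module, these are Breen's torsors \cite{Bre90,Bre94}, which is how I understand the $\GG$-gerbes that \cite[3.3]{Bar} describes by local data. Breen works on the space $B$ rather than on the site of all manifolds. The proof applies unchanged to the site of manifolds \'etale over $B$, and the $2$-transitions on ordinary covers are the same for both sites.

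Next let $\KK$ be trivial, and let $\FF$ be the stack of principal $H$-bundles for a Lie group $H$. The forms are the smooth \textbf{$H$-gerbes}. A self-equivalence of $\FF\times T$ locally fixes the trivial bundle up to isomorphism, so it is locally induced by a smooth family of automorphisms of $H$. The isomorphisms between two such are the maps $T\to H$ that conjugate one family into the other. So the hypothesis holds for the automorphism $2$-group of $H$, given by the crossed module $H\to\mathrm{Aut}(H)$ and acting on the right through inverses. Altogether:

\begin{thm}
Over a manifold, the $2$-category of $\GG$-$2$-transitions, and hence that of principal $\GG$-$2$-bundles, is equivalent to the $2$-category of $\GG$-torsors. If $\GG$ is the automorphism $2$-group of a Lie group $H$, then it is also equivalent to the $2$-category of $H$-gerbes.
\end{thm}

\part*{Letters used}

\begin{tabular}{ll}
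Letter & Meaning in part~\ref{two}\\ \hline
$\BB,\UU,\FF,\GG,\EE$ & base, $2$-cover, fibre, $2$-group, total space\\
$s,k$ & element and arrow of the base\\
$x,y,z$; $u,v,r$ & lifts of an element; lifts of an arrow\\
$w,a$ & element and arrow of the fibre\\
$g,\gamma,\eta$ & $2$-transition\\
$b,\sigma,\delta$; $\xi$ & morphism of $2$-transitions; $2$-morphism\\
$[w,x],\theta$; $e_x,\iota,\phi$ & chart and its gluing; coordinates and their isomorphisms\\
$f,\zeta$; $\kappa$ & morphism of $2$-bundles; $2$-morphism\\
$t$; $\tau$ & transport; descent isomorphism
\end{tabular}

\end{document}
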